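\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\HH}{\mathbf H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title[Cherednik algebras in positive characteristic]{Representations of the
rational Cherednik algebras of type $A$ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $c=a/e$ be a positive non-integral rational number in lowest terms. For
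every prime $p>50(a+e)n^3$ we determine, in all degrees below $p/e-cn(n-1)$,
the characters of all irreducible graded modules over the rational Cherednik
algebra of $S_n$ in characteristic $p$. They are given by the decomposition
numbers of the $q$-Schur algebra in the same characteristic. It follows that
these characters can differ from their large characteristic values at primes
which are exponential in $n^{1/3}$.
\end{abstract}

\maketitle

\section{Introduction}

The basic question about a rational Cherednik algebra is how its standard
modules decompose into irreducible ones. Chmutova \cite{Ch} answered it for
dihedral groups over $\mathbb C$, using the Knizhnik--Zamolodchikov functor of
\cite{GGOR}. For the symmetric group the same functor led Rouquier \cite{Ro} to
the answer: the multiplicities are decomposition numbers of the $q$-Schur
algebra at a complex root of unity.

In characteristic $p$ there is no monodromy, and much less is known. The
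polynomial representation and groups of small rank are studied in
\cite{BC,DS,CK}. The structural results of Bezrukavnikov, Finkelberg and
Ginzburg \cite{BFG} and of Losev \cite{Lo} are for $p\gg0$. In particular,
\cite{Lo} builds the modular category $\mathcal O$ out of reductions of the
characteristic zero category, for primes beyond an unspecified bound.

This paper treats all irreducible modules for $S_n$ under a bound on $p$ which
is only cubic in $n$. We construct an exact functor to modules over the
$q$-Schur algebra \emph{in characteristic $p$}, and show that it preserves
decomposition numbers. This gives the characters up to degree roughly $p/e$
(theorem \ref{main} and corollary \ref{char}). Combined with Williamson's
examples of torsion \cite{Wi}, it shows that no polynomial in $n$ can serve as
the bound after which the characters stop depending on $p$
(theorem \ref{large}).

This falls short of a complete solution of the modular problem. We prove
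nothing about the degrees beyond our range, where the Euler element allows
further composition factors, or about primes below the cubic bound.

The closest earlier work is that of Webster \cite{We1}. He describes category
$\mathcal O$ in characteristic zero through weight spaces of the Dunkl--Opdam
elements, and builds an algebraic Knizhnik--Zamolodchikov functor from widely
spaced weights. We follow this plan. The comparison of completed Hecke algebras
goes back to Lusztig \cite{Lu}, and versions for Schur algebras are in
\cite{We2,MS}. The description of such algebras by divisibility conditions is
due to Ginzburg, Kapranov and Vasserot \cite{GKV}. What we add is the control
of the additional coincidences of weights modulo $p$, and a direct comparison
with the finite Schur algebra which is valid under that control.

\section{Preliminaries}

\subsection{}
Let $n\geqslant2$, let $\kk$ be an algebraically closed field of characteristic
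$p>2n$, and let $c\in\kk$. Characteristic zero is allowed throughout, with the
convention $p=\infty$.

\begin{definition}
The algebra $H=H_c$ is generated by $S_n$ and two commuting families
$x_1,\dots,x_n$ and $y_1,\dots,y_n$. The group permutes each family, and
$$
[y_i,x_j]=c\,s_{ij}\quad(i\ne j),\qquad [y_i,x_i]=1-c\sum_{j\ne i}s_{ij}.
$$
\end{definition}

The elements $x^\alpha\sigma y^\beta$ with $\sigma\in S_n$ form a basis of $H$.
We grade $H$ by $\deg x_i=1$, $\deg y_i=-1$, $\deg\sigma=0$.

\subsection{}
Let $V_\lambda$ be the irreducible $\kk S_n$-module attached to a partition
$\lambda$, with $V_{(n)}$ trivial. The \emph{standard module}
$M(\lambda)=\kk[x]\otimes V_\lambda$ is induced from $V_\lambda$, on which the
$y_i$ act by zero. It has a unique irreducible graded quotient $L(\lambda)$.
Both start in degree $0$. We write $L(\mu)\langle d\rangle$ for the shift which
starts in degree $d$, and put
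$$
m_{\lambda\mu}(d)=[M(\lambda):L(\mu)\langle d\rangle].
$$
The character $\chi_M(g,t)$ of a graded module is the generating series of the
Brauer characters of its graded pieces. Thus
$\chi_{M(\lambda)}(g,t)=\chi_\lambda(g)/\det(1-gt)$, the determinant being taken
in the permutation representation.

The content of a box is its column minus its row, and $\ct(\lambda)$ is the sum
of the contents of $\lambda$. It is strictly increasing for the dominance order.

\begin{remark}
Multiplying every transposition by $-1$ identifies $H_c$ with $H_{-c}$ and
transposes the partitions. So it is enough to consider positive parameters.
\end{remark}

\subsection{}
Let $q\in\kk$ have multiplicative order $e\geqslant2$, and let $\cH_n$ be the
Hecke algebra of $S_n$ with $(T_k-q)(T_k+1)=0$. For a composition $\nu$ of $n$
with positive parts, let $M^\nu$ be induced from the character $T_k\mapsto q$ of
the parabolic subalgebra $\cH_\nu$. The \emph{$q$-Schur algebra} is
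$\cS=\End_{\cH_n}(\bigoplus_\nu M^\nu)^{\rm op}$.

An $\cS$-module $U=\bigoplus U_\nu$ has a character $\ch U$, the symmetric
function in which the monomial of exponent $\nu$ has coefficient $\dim U_\nu$.
The irreducible modules $D(\mu)$ are indexed by partitions of $n$. The
decomposition numbers $d_{\lambda\mu}$ are defined by expanding Schur functions:
$$
s_\lambda=\sum_\mu d_{\lambda\mu}\ch D(\mu).
$$
One has $d_{\lambda\lambda}=1$, and $d_{\lambda\mu}=0$ unless $\lambda$ dominates
$\mu$ (see \cite{Ma}). These numbers depend on $p$. For fixed $n$ and $e$, they
agree with the characteristic zero numbers for all sufficiently large $p$.

\section{Results}

From now on $a\geqslant1$ and $e\geqslant2$ are coprime, and $c$ denotes both the
rational number $a/e$ and its image in $\kk$.

\subsection{Multiplicities and characters}

\begin{theorem}\label{main}
Let $p>50(a+e)n^3$. For all partitions $\lambda,\mu$ of $n$ and all integers $d$
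with $0\leqslant d<p/e-cn(n-1)$,
$$
m_{\lambda\mu}(d)=
\begin{cases}
d_{\lambda\mu}&\text{if }d=c\,(\ct(\lambda)-\ct(\mu)),\\
0&\text{otherwise.}
\end{cases}
$$
Here $d_{\lambda\mu}$ is the decomposition number of the $q$-Schur algebra over
$\kk$ at a root of unity of order $e$. If $c(\ct(\lambda)-\ct(\mu))$ is not an
integer, then $d_{\lambda\mu}=0$.
\end{theorem}

\begin{corollary}\label{char}
Let $(d^{\mu\kappa})$ be the inverse of the matrix $(d_{\lambda\mu})$. Under the
same assumption on $p$, the equality
$$
\chi_{L(\mu)}(g,t)=\frac{1}{\det(1-gt)}\sum_\kappa
d^{\mu\kappa}\,\chi_\kappa(g)\,t^{c(\ct(\mu)-\ct(\kappa))}
$$
holds in all degrees below $p/e-cn(n-1)$.
\end{corollary}

Elias and Losev \cite{EL} express the numbers $d_{\lambda\mu}$ through parabolic
$p$-Kazhdan--Lusztig polynomials of affine type $A$. So these polynomials also
govern the characters above.

\subsection{Exceptional primes}

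\begin{theorem}\label{large}
There is a constant $\gamma>1$ with the following property. For every
sufficiently large $h$ there exist a prime $p>\gamma^h$, an integer
$n\leqslant(h+1)h^2$ and partitions $\lambda,\mu$ of $n$ such that, for
$c=1/(h+1)$ and $d=c(\ct(\lambda)-\ct(\mu))$, the multiplicity
$m_{\lambda\mu}(d)$ in characteristic $p$ differs from its value in
characteristic zero. The latter is also its value in all sufficiently large
characteristics.
\end{theorem}

\section{Examples}

Let $n=e=3$ and $p>1350(a+3)$. Off the diagonal, the nonzero decomposition
numbers are $d_{(3),(2,1)}=d_{(2,1),(1^3)}=1$. In degrees below $p/3-2a$ we get
$$
\chi_{L((3))}(g,t)=\frac{1-\chi_{(2,1)}(g)t^a+{\sf sgn}(g)t^{2a}}{\det(1-gt)}.
$$
This is the formula of \cite{Ch} for $I_2(3)$, up to a shift of the grading and
the factor $1/(1-t)$ contributed by $x_1+x_2+x_3$.

Now let $n=4$, $c=1/2$ and $p>9600$. The table lists the composition factors of
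the maximal graded submodule of $M(\lambda)$ which start in degree below $p/2-6$.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|l|}
\hline
$\lambda$ & Composition factors\\ \hline
$(4)$ & $L(3,1)\langle2\rangle,\ L(1^4)\langle6\rangle$\\ \hline
$(3,1)$ & $L(2,2)\langle1\rangle,\ L(2,1,1)\langle2\rangle,\ L(1^4)\langle4\rangle$\\ \hline
$(2,2)$ & $L(2,1,1)\langle1\rangle$\\ \hline
$(2,1,1)$ & $L(1^4)\langle2\rangle$\\ \hline
$(1^4)$ & none\\ \hline
\end{tabular}
\end{center}

\section{Preparations for the proofs}

We assume $p>50(a+e)n^3$ and put
$$
b=\lceil c\rceil,\qquad N=8bn^3.
$$
Since $eb<a+e$, we have $6N<p/e$. Hence:
\begin{equation}\label{small}
\text{an element of $\tfrac1e\ZZ$ of absolute value at most $6N$ which vanishes
in $\kk$ is zero.}
\end{equation}

\subsection{The Dunkl--Opdam elements}
The facts in this subsection are in \cite{DO,Su,Gr}, and their proofs do not
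depend on the characteristic. Put
$$
u_i=y_ix_i+c\sum_{j<i}s_{ij},\qquad
\Phi=x_ns_{n-1}\cdots s_1,\qquad \Psi=y_1s_1\cdots s_{n-1},
$$
and extend the indices by $u_{i+n}=u_i+1$. The $u_i$ commute, and
\begin{equation}\label{rel}
s_iu_i=u_{i+1}s_i-c,\quad u_i\Phi=\Phi u_{i+1},\quad \Psi u_i=u_{i+1}\Psi,
\quad \Psi\Phi=u_1,\quad \Phi\Psi=u_n-1.
\end{equation}
Also $\Phi^n=x_1\cdots x_n$. Let $R=\kk[u_1,\dots,u_n]$ and $\HH=H[\Phi^{-1}]$.
Then $\HH$ is a free $R$-module, on either side, with basis the extended affine
Weyl group $\widehat W=\{x^\gamma\sigma\}$. Since $M(\lambda)$ is free over
$\kk[x]$, it embeds in the $\HH$-module $M(\lambda)[\Phi^{-1}]$.

The group $\widehat W$ acts on $\QQ^n$, with $x^\gamma$ acting as translation by
$\gamma$. The \emph{roots} are the affine functions $u_i-u_j$ on $\QQ^n$ with
$i\not\equiv j \pmod n$. Such a root is positive if $i<j$. We put
$\alpha_i=u_i-u_{i+1}$.

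Write $\bar w$ for the element $w$ of the skew group ring
${\rm Frac}(R)\rtimes\widehat W$. There is an $R$-linear homomorphism from $\HH$
to this ring, given by
\begin{equation}\label{skew}
\Phi\mapsto\bar\Phi,\qquad
s_i\mapsto1+\frac{\alpha_i+c}{\alpha_i}(\bar s_i-1).
\end{equation}
It sends $w$ to
\begin{equation}\label{lead}
\Bigl(\prod_{\alpha>0,\ w^{-1}\alpha<0}\frac{\alpha+c}{\alpha}\Bigr)\bar w
+(\text{terms lower in the Bruhat order}).
\end{equation}
On a generalized eigenspace of $R$ where $\alpha_i$ is invertible, the operator
$t_i=s_i+c/\alpha_i$ is defined. It satisfies $t_if=\bar s_i(f)t_i$ for $f\in R$,
and $t_i^2=1-c^2/\alpha_i^2$.

\subsection{Weights of standard modules}
A \emph{weight} is an element $\xi\in(\frac1e\ZZ)^n$. Its \emph{residues}
$r_i\in\ZZ/e$ are defined by $\xi_i\equiv-cr_i\pmod\ZZ$. If $r_j=r_i-1$, then
$t=\xi_i-\xi_j+c$ is an integer, and the root $u_i-u_{j+tn}$ takes the value $-c$
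at $\xi$. Every root with this value arises in this way from a unique pair
$(i,j)$.

\begin{definition}
The set $E(\xi)$ consists of the pairs $(i,j)$ with $r_j=r_i-1$ for which this
root is positive. Equivalently, $t>0$, or $t=0$ and $j>i$.
\end{definition}

Put $d(\lambda,\xi)=\sum\xi_i-n+c\ct(\lambda)$. For a graded subquotient $M$ of
$M(\lambda)$, let $M_\xi$ be the generalized $\xi$-eigenspace of $R$ in the piece
of degree $d(\lambda,\xi)$. It is zero unless this degree is a nonnegative
integer.

For $\beta\in\ZZ_{\geqslant0}^n$, order the indices by saying that $j$ precedes
$i$ if $\beta_j<\beta_i$, or if $\beta_j=\beta_i$ and $j>i$.

\begin{proposition}[\cite{Gr}, Theorem 5.1]\label{tri}
The module $M(\lambda)$ has a basis $x^\beta\otimes v_{\beta,T}$ in which all
$u_i$ are triangular. Here $T$ runs over the bijective fillings of $\lambda$ by
$1,\dots,n$ that increase along rows and columns for the order defined by
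$\beta$. The diagonal entry of $u_i$ is $\beta_i+1-c\ct_T(i)$, where $\ct_T(i)$
is the content of the box containing $i$.
\end{proposition}

The proof uses only Young's seminormal form, which is available for $p>2n$.

Suppose that $0\leqslant\xi_i\leqslant\frac52bn$ for all $i$. Then
$d(\lambda,\xi)\leqslant3bn^2$. By \eqref{small}, a diagonal entry in this degree
equals $\xi_i$ in $\kk$ only if it does so in $\QQ$. In that case
$\beta_i=\xi_i-1+c\ct_T(i)$. If $\ct_T(j)=\ct_T(i)-1$, then
$\beta_i-\beta_j=\xi_i-\xi_j+c$, so $j$ precedes $i$ exactly when
$(i,j)\in E(\xi)$. This gives the following rule.

\begin{corollary}\label{count}
For such $\xi$, the dimension of $M(\lambda)_\xi$ is the number of bijective
fillings $T$ of $\lambda$ satisfying these conditions:
\begin{enumerate}
\item $\ct_T(i)\equiv r_i\pmod e$ for all $i$;
\item if $i$ is immediately to the right of $j$, then $(i,j)\in E(\xi)$;
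\item if $j$ is immediately below $i$, then $(i,j)\notin E(\xi)$;
\item the entry $i$ of the upper left box has $\xi_i\geqslant1$.
\end{enumerate}
\end{corollary}

\subsection{Completions}\label{compl}
Let $\Gamma\subset\widehat W$ be finite and closed downward in the Bruhat order.
Then $\HH_\Gamma=\bigoplus_{w\in\Gamma}Rw$ is an $R$-bimodule. It has a filtration
whose quotients are the rank one bimodules twisted by the elements $w\in\Gamma$.
For weights $\eta,\xi$, let $\HH_\Gamma(\eta,\xi)$ be its completion at the
maximal ideal $(\eta,\xi)$ of $R\otimes R$. At each weight $\xi$ we use the local
coordinates $z_i=u_i-\xi_i$, and we put $S=\kk[[z_1,\dots,z_n]]$.

Completion is exact, so $\HH_\Gamma(\eta,\xi)$ has a filtration with one quotient
$S$ for each $w\in\Gamma$ such that $w\xi=\eta$ in $\kk^n$. Apply \eqref{skew} and
keep only the terms $\bar w$ with this property. This gives a map
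$$
\HH_\Gamma(\eta,\xi)\longrightarrow\bigoplus_w{\rm Frac}(S)\,\bar w,
$$
which is injective by \eqref{lead}. These maps are compatible with products and
with enlarging $\Gamma$.

If $R$ acts locally finitely on an $\HH$-module, then $\HH_\Gamma(\eta,\xi)$ maps
its generalized $\xi$-eigenspace to its generalized $\eta$-eigenspace, compatibly
with products. On a finite dimensional subspace, each element acts as some
element of $\HH_\Gamma$ followed by the projection.

The set of $x^\gamma\sigma$ with all $\gamma_i$ in a given interval is closed
downward. We denote by $\Lambda$ the set with $|\gamma_i|\leqslant N$.

\subsection{Divided differences}
Let $A$ be $S$ or a ring of Laurent polynomials. Let $G$ be a product of symmetric
groups permuting the variables, with a chosen set of positive roots, and let $G_0$
be a standard parabolic subgroup. For $g\in G$, let $\delta_g$ be the product of
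the positive roots that $g^{-1}$ makes negative.

\begin{proposition}[\cite{De}]\label{dem}
The divided differences $\partial_g$, with $g$ minimal in $gG_0$, form an
$A$-basis of ${\rm Hom}_{A^G}(A^{G_0},A)$. In particular, write an element of this
space as $\sum f_g\,g$ over the minimal representatives. If $g$ has maximal length
among the terms with $f_g\ne0$, then $f_g\in\delta_g^{-1}A$.
\end{proposition}

\subsection{The affine Hecke algebra}
The affine Hecke algebra $\cH^{\rm aff}$ acts faithfully on
$P=\kk[X_1^{\pm1},\dots,X_n^{\pm1}]$. The $X_i$ act by multiplication, and
$$
T_k=q+\frac{X_{k+1}-qX_k}{X_{k+1}-X_k}(s_k-1).
$$
Let $J$ be the two-sided ideal generated by $X_1-1$. Then
$\cH^{\rm aff}=\cH_n\oplus J$ (see \cite{Lu,Ma}).

\subsection{$p$-Kazhdan--Lusztig polynomials}\label{pKL}
Let $W$ be the affine Weyl group of $SL_h$ and let $W_f=S_h$. Write
${}^ph_{x,y}$ for the value at $1$ of the $p$-Kazhdan--Lusztig polynomial. For
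$x,y$ minimal in their cosets in $W_f\backslash W$, put
$$
{}^pn_{x,y}=\sum_{v\in W_f}(-1)^{\ell(v)}\,{}^ph_{vx,y}.
$$
In characteristic zero we omit the superscript. We need three facts.

\begin{enumerate}
\item[(A)] (\cite{Wi}, including the appendix.) There is $\gamma>1$ such that, for
all large $h$, there are a prime $p>\gamma^h$ and $x,y\in S_h$ with
${}^ph_{x,y}\ne h_{x,y}$.
\item[(B)] (\cite{Je}, section 3.) Let $W_I$ be a finite standard parabolic
subgroup and let $z$ be minimal in $zW_I$. Then ${}^ph_{zx,zy}={}^ph_{x,y}$ for
$x,y\in W_I$.
\item[(C)] (\cite{BCH}; see also \cite{EL}.) Let $e>h$, and let $W$ act on the
weights of $SL_h$ with its translations dilated by $e$. Let $\lambda,\mu$ be
partitions of $n$ with at most $h$ columns. Suppose that their transposes satisfy
$\lambda'+\rho=x\rho$ and $\mu'+\rho=y\rho$ as weights of $SL_h$. Then
$d_{\lambda\mu}={}^pn_{x,y}$.
\end{enumerate}

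Fact (C) is stated in \cite{BCH} for the Hecke algebra. The partitions involved
are $e$-restricted, so the Hecke and Schur decomposition numbers agree. Facts (B)
and (C) hold in characteristic zero as well.

\section{Proofs}

\subsection{Multiplicities and characters}

\begin{proof}[Proof of theorem \ref{main}]
Call a weight \emph{admissible} if $0<\xi_i\leqslant N$ for all $i$. Let $\xi$ and
$\eta$ be admissible, with residues $r$ and $r'$. For a permutation $\pi$ with
$\pi r=r'$, put
$$
D_\pi=\prod_{(i,j)\in E(\eta)\setminus\pi E(\xi)}(z_i-z_j).
$$
Let $\delta$ be the product of the $z_i-z_j$ with $i<j$ and $r'_i=r'_j$. It is
coprime to $D_\pi$. Define
$$
\cL(\eta,\xi)=\Bigl\{f=\sum_{\pi r=r'}f_\pi\,\pi\ :\
f(S)\subset S,\quad f_\pi\in D_\pi S[\delta^{-1}]\Bigr\}.
$$
The definition makes sense for arbitrary weights. These spaces are closed under
composition, because
$E''\setminus\pi\pi'E\subset(E''\setminus\pi E')\cup\pi(E'\setminus\pi'E)$ for any
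three sets of pairs.

\medskip
{\it Claim 1. For admissible $\xi$ and $\eta$, the embedding of section
\ref{compl} identifies $\HH_\Lambda(\eta,\xi)$ with $\cL(\eta,\xi)$.}

\smallskip
By \eqref{small}, an element $w\in\Lambda$ satisfies $w\xi=\eta$ in $\kk^n$ only
if it does so in $\QQ^n$. Conversely, all solutions in $\QQ^n$ lie in $\Lambda$.
They correspond bijectively to the permutations $\pi$ with $\pi r=r'$, and $\bar w$
acts on the local coordinates as $\pi$.

Fix such a $w$, and choose a reduced expression $w=\Phi^ms_{i_1}\cdots s_{i_l}$.
Apply its factors to $\xi$ one at a time. The translation part of $\Phi^{-m}w$ has
entries of absolute value at most $2N$, and the same holds for every element below
it. So the intermediate weights $\psi$ have entries between $-2N$ and $3N$. By
\eqref{small}, a value $\alpha_i(\psi)$ equals $0$, $c$ or $-c$ in $\kk$ only if
it does so in $\QQ$.

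Let $\tau_w$ be the product of the images of the factors in the completions at
consecutive weights. It lies in $\HH_{\leqslant w}(\eta,\xi)$ and has the leading
coefficient \eqref{lead}. Hence the $\tau_w$ form an $S$-basis of
$\HH_\Lambda(\eta,\xi)$.

Each factor lies in the appropriate space $\cL$. There are three cases.
\begin{itemize}
\item The element $\Phi$ permutes the positive roots, so $D_\pi=1$.
\item If $\alpha_i(\psi)\ne0$, the factor is $(\alpha_i+c)\alpha_i^{-1}\bar s_i$,
and $\alpha_i$ is a unit. The only positive root made negative by $s_i$ is
$\alpha_i$. So $D_\pi$ is $1$ or $\alpha_i+c$.
\item If $\alpha_i(\psi)=0$, the factor is the whole operator \eqref{skew}. It
preserves $S$, and $s_i$ preserves $E(\psi)$.
\end{itemize}
Thus $\tau_w\in\cL(\eta,\xi)$.

For the opposite inclusion, let $\delta_\pi$ be the product of the positive roots
that vanish at $\eta$ and are made negative by $w^{-1}$. Let $\ell(\pi)$ be their
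number. There is a unique $\pi_0$ with $\ell(\pi_0)=0$, and $\ell(\pi_0g)$ is the
Coxeter length of $g$ in the stabilizer of $r$.

The number of factors of the third kind in $\tau_w$ is $\ell(\pi)$. Each of them is
a combination of $1$ and a reflection of length one, while the other factors have
length zero. Together with \eqref{lead}, this gives
$$
\tau_w=(\text{unit})\cdot\delta_\pi^{-1}D_\pi\,\pi+
(\text{terms of smaller length }\ell).
$$
Now let $f\in\cL(\eta,\xi)$, and let $\pi$ have maximal length in its support.
Proposition \ref{dem}, applied to $\pi_0^{-1}f$, shows that
$f_\pi\in\delta_\pi^{-1}S$. Since $D_\pi$ is coprime to $\delta$, in fact
$f_\pi\in\delta_\pi^{-1}D_\pi S$. So this term can be removed by subtracting a
multiple of $\tau_w$. Induction proves claim 1.

\medskip
{\it Claim 2. The spaces $\cL(\eta,\xi)$ act on the admissible weight spaces of
every graded subquotient $M$ of $M(\lambda)$. If $d(\lambda,\xi)$ and
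$d(\lambda,\eta)$ are at most $N$, then $\cL(\eta,\xi)$ induces every map
$M_\xi\to M_\eta$ given by an element of $H$ followed by the projection.}

\smallskip
By claim 1, $\cL(\eta,\xi)$ acts on $M(\lambda)[\Phi^{-1}]$, raising degrees by
$\sum\eta_i-\sum\xi_i$. On $M(\lambda)_\xi$, each of its elements acts as a
homogeneous $h\in\HH_\Lambda$ followed by the projection. We have
$\Phi^{nN}h\in H$, and by \eqref{rel}
$$
\Psi^{nN}\Phi^{nN}h=u_1u_2\cdots u_{nN}\,h .
$$
At $\eta$, the factors $u_k$ on the right take rational values in $(0,2N]$. So
they are invertible on the generalized $\eta$-eigenspace. On a finite dimensional
$R$-module, the projection and the inverse are both polynomials in the $u_i$.
Therefore our operator agrees on $M(\lambda)_\xi$ with an element of $H$. It takes
values in $M(\lambda)$ and preserves all graded submodules.

For the second statement it is enough to consider a monomial
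$x^\alpha\sigma y^\beta$ of the right degree which does not kill $M_\xi$. Then
$|\beta|\leqslant d(\lambda,\xi)$ and $|\alpha|\leqslant d(\lambda,\eta)$. Since
$x_iy_i\in R+\kk S_n$, this monomial lies in $\HH_\Lambda$. Claim 2 is proved.

\medskip
We now describe the affine Schur algebra in the same terms. For a composition
$\nu$, let $[i]_\nu$ be the number of the block containing $i$, and put
$$
P_\nu=P^{S_\nu},\qquad E_\nu=\{(i,j):i\ne j,\ [j]_\nu\leqslant[i]_\nu\}.
$$
Let $Z=P^{S_n}$ and $\Delta=\prod_{i<j}(X_i-X_j)$. A $Z$-linear map
$f:P_\nu\to P$ has a unique expression $\sum_{g\in S_n/S_\nu}f_g\,g$, and
$\Delta f_g\in P$. Let $\cG(\nu',\nu)$ consist of those $f$ whose image lies in
$P_{\nu'}$ and for which each $\Delta f_g$ is divisible by
\begin{equation}\label{div}
\prod_{(i,j)\in E_{\nu'}\setminus gE_\nu}(X_i-qX_j).
\end{equation}
As before, $\cG=\bigoplus\cG(\nu',\nu)$ is an algebra. Write $\omega=(1^n)$. The
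inclusion $\iota_\nu:P_\nu\to P$ lies in $\cG(\omega,\nu)$, and the operators
$X_i^{\pm1}$ and $T_k$ lie in $\cG(\omega,\omega)$.

\medskip
{\it Claim 3. We have $\cG(\omega,\nu)=\cH^{\rm aff}\iota_\nu$. There is a
surjection $\cG\to\cS$ whose kernel consists of the $f\in\cG(\nu',\nu)$ with
$\iota_{\nu'}f\in J\iota_\nu$.}

\smallskip
Let $g$ be minimal in $gS_\nu$. Then $E_\omega\setminus gE_\nu$ is the set of
inversions of $g^{-1}$. Up to sign, the leading coefficient of $T_g\iota_\nu$ is
the product \eqref{div} divided by $\delta_g$. By proposition \ref{dem} and the
induction used in claim 1, the $T_g\iota_\nu$ form a $P$-basis of
$\cG(\omega,\nu)$. Also $T_k\iota_\nu=q\iota_\nu$ for $s_k\in S_\nu$. Hence
$\cG(\omega,\nu)=\cH^{\rm aff}\iota_\nu$, and this module is induced from the
character $T_k\mapsto q$ of $\cH_\nu$.

Next we show that
\begin{equation}\label{dc}
\iota_{\nu'}\,\cG(\nu',\nu)=\{f\in\cG(\omega,\nu):T_kf=qf\text{ for all }
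s_k\in S_{\nu'}\}.
\end{equation}
The equations on the right say that the image of $f$ lies in $P_{\nu'}$. So the
left side is contained in the right side. Conversely, let $f$ belong to the right
side. Then $f_{\sigma g}=\sigma(f_g)$ for $\sigma\in S_{\nu'}$. Given
$(i,j)\in E_{\nu'}\setminus gE_\nu$, choose $\sigma\in S_{\nu'}$ with
$\sigma j<\sigma i$. The condition on $f_{\sigma g}$ shows that $X_i-qX_j$ divides
$\Delta f_g$. The pairs $(i,j)$ and $(j,i)$ cannot both lie outside $gE_\nu$. So
the factors of \eqref{div} are pairwise coprime, even when $q=-1$. This proves
\eqref{dc}.

By Frobenius reciprocity, \eqref{dc} says that $\cG$ is the opposite of the
endomorphism algebra of $\bigoplus_\nu\cH^{\rm aff}\iota_\nu$. Reduction modulo $J$
turns $\cH^{\rm aff}\iota_\nu$ into $M^\nu$. This defines a homomorphism
$\cG\to\cS$ with the stated kernel. It is onto, since every map
$M^{\nu'}\to M^\nu$ can be induced up to $\cH^{\rm aff}$. Claim 3 is proved.

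\medskip
To a composition $\nu$ and a sequence $r\in(\ZZ/e)^n$ we attach the weight
$\xi=\xi(\nu,r)$ with residues $r$ such that
$$
(b+1)[i]_\nu<\xi_i\leqslant(b+1)[i]_\nu+1 .
$$
In each $S_\nu$-orbit we choose the sequence $r$ for which $\xi$ is weakly
increasing. Below, $r$ runs over these representatives. All entries of $\xi$ are
at most $\frac52bn$, so $\xi$ is admissible and $d(\lambda,\xi)\leqslant3bn^2$.

We have
\begin{equation}\label{arrows}
E(\xi(\nu,r))=\{(i,j)\in E_\nu:r_j=r_i-1\}.
\end{equation}
Indeed, consider the integer $t=\xi_i-\xi_j+c$. If $j$ is in an earlier block than
$i$, then $t>0$. If it is in a later block, then $\xi_j-\xi_i>b$ and $t<0$. If the
blocks coincide, then $t>-1$, and $t=0$ forces $\xi_j>\xi_i$, hence $j>i$.

Let $G_{\nu,r}$ be the stabilizer of $r$ in $S_\nu$. By \eqref{arrows} it
preserves $E(\xi)$. So $\cL(\xi,\xi)$ contains $\End_{S^{G_{\nu,r}}}(S)$, which is
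a matrix algebra of size $|G_{\nu,r}|$. Choose in it a projection
$\epsilon_{\nu,r}$ onto $S^{G_{\nu,r}}$. For a graded subquotient $M$ of
$M(\lambda)$, put
$$
F(M)=\bigoplus_\nu F(M)_\nu,\qquad
F(M)_\nu=\bigoplus_r\epsilon_{\nu,r}M_{\xi(\nu,r)} .
$$
This construction is exact, and
\begin{equation}\label{dimF}
\dim F(M)_\nu=\sum_r\frac{\dim M_{\xi(\nu,r)}}{|G_{\nu,r}|}.
\end{equation}

\medskip
{\it Claim 4. The space $F(M)$ is a $\cG$-module. If $M$ is irreducible as a
graded module, then $F(M)$ is irreducible or zero.}

\smallskip
Fix a multiset of $n$ residues, and let $\widehat Z$ be the completion of $Z$ at
the corresponding multiset of powers of $q$. In the coordinates
$X_i=q^{r_i}(1+z_i)$ we have
$$
\widehat Z\otimes_ZP_\nu=\bigoplus_rS^{G_{\nu,r}},
$$
the sum being over the representatives with that multiset. In the summand $r$, the
element $X_i-qX_j$ is a unit unless $r_j=r_i-1$, in which case it is a unit times
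$z_i-z_j$. Similarly, $X_i-X_j$ is a unit unless $r_i=r_j$.

The conditions defining $\cG(\nu',\nu)$ express it as the kernel of a map of
finitely generated $Z$-modules, so they commute with completion. By
\eqref{arrows} they become the conditions defining $\cL$. Thus the
$(r',r)$-component of $\widehat Z\otimes_Z\cG(\nu',\nu)$ is
\begin{equation}\label{match}
\epsilon_{\nu',r'}\,\cL\bigl(\xi(\nu',r'),\xi(\nu,r)\bigr)\,\epsilon_{\nu,r}.
\end{equation}
These identifications respect composition. So $\cG$ acts on $F(M)$ by claim 2.
Since the $z_i$ are nilpotent on the weight spaces, $\cG$ has the same image in
$\End F(M)$ as the sum of its completions.

Let $M$ be irreducible. A nonzero submodule of $F(M)$ contains a nonzero vector
$v$ in a single summand $\epsilon_{\nu,r}M_{\xi(\nu,r)}$. Every vector in any
summand has the form $hv$ with $h\in H$ homogeneous. By claim 2 and \eqref{match},
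it lies in $\cG v$. Claim 4 is proved.

\medskip
{\it Claim 5. The element $X_1$ acts as the identity on $F(M(\lambda))_\omega$.}

\smallskip
Let $\xi$ be obtained from some $\xi(\omega,r)$ by decreasing the first entry by a
nonnegative integer, keeping $\xi_1\geqslant0$. Then $\xi_j-\xi_1>c$ for all $j>1$.
In a filling counted by corollary \ref{count}, the entry $1$ can have neither a
left nor an upper neighbour. So it occupies the upper left box. Hence
$M(\lambda)_\xi=0$ unless $\xi_1$ is a positive integer, and in that case $r_1=0$.
It remains to show that $z_1=0$ on $M(\lambda)_\xi$.

The operator $t_{n-1}\cdots t_1$ is defined and invertible on $M(\lambda)_\xi$. Put
$$
\theta=\Psi t_{n-1}\cdots t_1:\ M(\lambda)_\xi\longrightarrow
M(\lambda)_{\xi-(1,0,\dots,0)} .
$$
By \eqref{rel}, $\theta$ commutes with $z_1$, and
$\Phi\theta=t_{n-1}\cdots t_1(u_1-1)$. If $\xi_1=1$, the target of $\theta$ is
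zero, so $z_1=u_1-1$ vanishes. If $\xi_1>1$, then $\theta$ is injective, and
$z_1=0$ by induction on $\xi_1$. Claim 5 is proved.

\medskip
{\it Claim 6. The maps $\iota_\nu:F(M(\lambda))_\nu\to F(M(\lambda))_\omega$ are
injective.}

\smallskip
The kernel is stable under $P_\nu$. If it is nonzero, it therefore contains a
nonzero vector $v\in\epsilon_{\nu,r}M(\lambda)_\xi$, where $\xi=\xi(\nu,r)$. By
claim 3 and \eqref{match},
\begin{equation}\label{kill}
\cL(\xi(\omega,r'),\xi)\,v=0\quad\text{for all }r'.
\end{equation}

Put $m=6bn^2$ and $\gamma=(m,2m,\dots,nm)$. The vector $x^\gamma v$ is nonzero.
Since $v$ has degree at most $3bn^2$, all exponents $\beta$ occurring in
$x^\gamma v$ satisfy $km\leqslant\beta_k\leqslant km+3bn^2$. Take a leading term of
$x^\gamma v$ in the triangular basis of proposition \ref{tri}, and let $\psi$ be its
weight, so that $\psi_k=\beta_k+1-c\ct_T(k)$. Then $x^\gamma v$ has a nonzero
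component in $M(\lambda)_\psi$.

The bounds on $\beta$ show that $\psi$ is admissible and that
$\psi_{k+1}-\psi_k>c$ for all $k$. Since $x^\gamma\in\Lambda$, claim 1 gives
$\cL(\psi,\xi)v\ne0$. Let $r'$ be the residue sequence of $\psi$. Then
$E(\psi)=E(\xi(\omega,r'))$. So the identity permutation is an invertible element
of $\cL(\xi(\omega,r'),\psi)$. This contradicts \eqref{kill}, and proves claim 6.

\medskip
{\it Claim 7. The action of $\cG$ on $F(M(\lambda))$ factors through $\cS$, and
$\ch F(M(\lambda))=s_\lambda$.}

\smallskip
Let $f\in\cG(\nu',\nu)$ lie in the kernel described in claim 3. By claim 5,
$\iota_{\nu'}f$ acts by zero. By claim 6, so does $f$.

Consider a filling counted in corollary \ref{count} for the weight $\xi(\nu,r)$,
and replace each entry $i$ by $[i]_\nu$. By \eqref{arrows}, conditions (2) and (3)
say exactly that the result is semistandard. Condition (4) is automatic. A
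semistandard tableau of shape $\lambda$ and type $\nu$ determines the
$S_\nu$-orbit of $r$ through condition (1), and it comes from $|G_{\nu,r}|$
fillings. By \eqref{dimF}, $\dim F(M(\lambda))_\nu$ is the Kostka number
$K_{\lambda\nu}$. Claim 7 is proved.

\medskip
We can now finish the proof. The element $\sum u_i$ acts on the degree $d$ piece of
$M(\lambda)$ by the scalar $n+d-c\ct(\lambda)$. So $m_{\lambda\mu}(d)\ne0$ implies
that $d-c(\ct(\lambda)-\ct(\mu))$ vanishes in $\kk$. In the range of the theorem,
this element of $\frac1e\ZZ$ has absolute value less than $p/e$. Hence it is zero,
which proves the second case of the formula.

Let $m_{\lambda\mu}$ be the multiplicity at $d=c(\ct(\lambda)-\ct(\mu))$. We take it
to be zero if this number is not a nonnegative integer. Then $m_{\lambda\lambda}=1$,
and $m_{\lambda\mu}=0$ for $\mu\ne\lambda$ unless $\ct(\mu)<\ct(\lambda)$.

The weight spaces defining $F$ lie in degrees at most $3bn^2$, which is inside our
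range. For $d$ as above we have $d(\lambda,\xi)-d=d(\mu,\xi)$. So exactness,
\eqref{dimF} and claim 7 give
$$
s_\lambda=\sum_\mu m_{\lambda\mu}\ch F(L(\mu)).
$$
Consequently $\ch F(L(\mu))$ is $s_\mu$ plus a combination of the $s_\kappa$ with
$\ct(\kappa)<\ct(\mu)$. In particular $F(L(\mu))\ne0$.

By claims 4 and 7, $F(L(\mu))$ is an irreducible $\cS$-module, say $D(\mu^*)$. The
character of $D(\mu^*)$ is $s_{\mu^*}$ plus a combination of Schur functions of
smaller content. Hence $\mu^*=\mu$. The characters of the $D(\mu)$ are linearly
independent, so $m_{\lambda\mu}=d_{\lambda\mu}$.
\end{proof}

\begin{proof}[Proof of corollary \ref{char}]
The matrix $\bigl(\sum_dm_{\lambda\mu}(d)t^d\bigr)$ expresses the characters of the
standard modules through those of the irreducible modules. Its constant term is
the identity matrix. By theorem \ref{main}, it agrees with
$\bigl(d_{\lambda\mu}t^{c(\ct(\lambda)-\ct(\mu))}\bigr)$ in all degrees below
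$p/e-cn(n-1)$. So the inverses of these matrices agree in the same degrees.
\end{proof}

\subsection{Exceptional primes}

\begin{proof}[Proof of theorem \ref{large}]
Take $p$ and $x,y\in S_h$ as in fact (A) of section \ref{pKL}, and put $e=h+1$. The
point $e\rho$ is a special vertex of the dilated alcove arrangement, and all
alcoves around it are dominant. They correspond to a coset $zW_I$, where
$W_I\cong S_h$ is a standard parabolic subgroup and $z$ is minimal in the coset.
We regard $x$ and $y$ as elements of $W_I$.

Every element of $zW_I$ is minimal in its coset in $W_f\backslash W$. So
$\ell(vzw)=\ell(v)+\ell(z)+\ell(w)$ for all $v\in W_f$ and $w\in W_I$. In particular
$vz$ is minimal in $vzW_I$. Therefore $vzx\leqslant zy$ implies $vz\leqslant z$,
that is, $v=1$. By fact (B),
$$
{}^pn_{zx,zy}={}^ph_{x,y}\ne h_{x,y}=n_{zx,zy}.
$$

The weights $zx\rho-\rho$ and $zy\rho-\rho$ are dominant and lie in the root
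lattice. Their consecutive coordinates differ by less than $2e$. So they are
represented by partitions with at most $h$ parts, whose sizes are divisible by $h$
and are less than $eh^2$. Adding a multiple of $(1^h)$ to the smaller one, we obtain
partitions $\lambda'$ and $\mu'$ of the same integer $n\leqslant eh^2$. By fact (C),
$d_{\lambda\mu}$ in characteristic $p$ differs from its value in characteristic zero.

For large $h$ we have $p>\gamma^h>50(e+1)n^3$. So theorem \ref{main} applies to
$c=1/e$ in characteristic $p$. It also applies in characteristic zero and in all
larger characteristics. This proves the theorem.
\end{proof}

\end{document}
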